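\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calK}{\mathcal{K}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Hull}{Hull}
\DeclareMathOperator{\CC}{CC}

\title[A short proof of an ascending chain condition]{A short proof of the
ascending chain condition for free subgroups of closed hyperbolic and graph
3-manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bering and Lazarovich showed that an ascending chain of free subgroups of
constant rank stabilizes in the fundamental group of a closed hyperbolic
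3-manifold or of a graph manifold. We give short proofs of both results. In the
hyperbolic case we start from the standard description of the convex core of a
free subgroup, and add only a disk in a convex ball and an area count. Minimal
surfaces, moduli spaces and foldings are not used. For graph manifolds,
Grushko's theorem takes the place of accessibility.
\end{abstract}

\maketitle

\section{Introduction}

Can a free subgroup be enlarged again and again without raising its rank? In
some groups it can, as the cyclic subgroups of $\bbZ[\frac12]$ show. Following
\cite{KL}, say that a group satisfies \emph{ACCF} if each of its ascending
chains of free subgroups of constant finite rank stabilizes. Free groups satisfy
ACCF, by work of Takahasi~\cite{takahasi} and Higman~\cite{higman}; Kapovich and
Myasnikov~\cite[Theorem 14.1]{KM} reproved this with Stallings graphs, and
Shusterman~\cite{shusterman} extended it to limit groups. Our main purpose is to
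give a short proof of the following theorem of Bering and Lazarovich~\cite{BL}.

\begin{theorem}\label{hyperbolic}
If $M$ is a closed hyperbolic 3-manifold, then $\pi_1(M)$ satisfies ACCF.
\end{theorem}

The proof in \cite{BL} studies the convex cores of the subgroups in the chain,
which are handlebodies. Least area disks, supplied by a theorem of Meeks and
Yau, give a lower bound on the systoles of the boundary surfaces. Mumford's
compactness criterion then leaves finitely many conjugacy classes of subgroups,
and a theorem of Ohshika and Potyagailo excludes proper inclusions between
conjugates. Fuchsian chains need a separate argument in moduli space.

We take two ideas from that proof: to look at the boundary of the convex core,
and to arrange that every compressing disk meets a fixed compact set. The new
point is that no bound on the systole is needed. A short curve on the boundary
bounds a small disk, by convexity, so it lies near the base point. The rest of
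the boundary is covered by boundedly many small balls, as in Thurston's bounded
diameter lemma (see \cite{bonahon}). Hence the whole boundary has bounded
diameter, and two applications of the classical lemma on short generators finish
the proof. This removes all three of the theorems named above. Like \cite{BL},
we do rely on the tameness and covering theorems to know that the cores are
compact.

Bering and Lazarovich also treat graph manifolds, the compact irreducible
3-manifolds all of whose JSJ pieces are Seifert-fibered.

\begin{theorem}\label{graph}
If $M$ is a graph manifold, then $\pi_1(M)$ satisfies ACCF.
\end{theorem}

As in \cite{BL}, this follows from the Seifert-fibered case and a combination
theorem. Call a splitting \emph{acylindrical} if, for some $k$, paths of length
$k$ in its Bass--Serre tree have finite stabilizers.

\begin{theorem}\label{combination}
Let $G$ have an acylindrical splitting with abelian edge groups. If the vertex
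groups satisfy ACCF, then so does $G$.
\end{theorem}

The original proof of Theorem~\ref{combination} is an induction using
Bestvina--Feighn accessibility and the theorems of Shenitzer and Swarup on
cyclic splittings of free groups. We look instead at the union of the chain, as
Shusterman does for limit groups, and need only abelianization and the theorems
of Kurosh and Grushko.

More general results are known. Kohav and Lazarovich~\cite{KL} proved the chain
condition for free quasiconvex subgroups of any hyperbolic group. Together with
the tameness and covering theorems, this also gives Theorem~\ref{hyperbolic},
and the finiteness statement in Section~\ref{sec:hyperbolic} is a case of their
Theorem~1.4. Their method is to show that minimal carrier graphs are uniformly
quasigeodesic, by an induction on edges with a case analysis of folds and the
local-to-global principle; see \cite[\S2]{LM} for a recent version. None of this
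is needed here. Bering, Heikamp, Kohav, Lazarovich and Munro~\cite{BHKLM}, as
reported in \cite{BL}, have extended the chain condition to subgroups of bounded
rank, free or not, in all compact 3-manifold groups. We do not recover these
generalizations.

The proof of Theorem~\ref{hyperbolic} is in Section~\ref{sec:hyperbolic}. It
uses only the first two paragraphs of Section~\ref{sec:rank},
Section~\ref{sec:isometries} and Lemma~\ref{surface}.

\section{Rank and splittings}\label{sec:rank}

A chain of finitely generated groups stabilizes exactly when its union is
finitely generated. The \emph{general rank} of a group $H$, a notion due to
Mal'cev, is the least $r$ such that every finite subset of $H$ lies in an
$r$-generated subgroup of $H$. The union of a chain of groups of rank at most
$r$ has general rank at most $r$. General rank does not increase under
quotients.

A subgroup of index at most $n$ in an $r$-generated group is $nr$-generated, so
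finite general rank passes to subgroups of finite index. By taking a subsequence
we see that ACCF also applies to chains of free subgroups of bounded rank. It
follows, on intersecting a chain with the subgroup, that a group satisfies ACCF
if some finite index subgroup does (compare \cite[Theorem 4.1]{ASS}).

\begin{lemma}\label{factors}
If a group of general rank at most $r$ maps onto a free product, then at most
$r$ of the factors are nontrivial.
\end{lemma}

\begin{proof}
Otherwise some $r$-generated subgroup of the free product meets $r+1$ factors
nontrivially. By Kurosh's theorem it is a free product of at least $r+1$
nontrivial groups, contrary to Grushko's theorem.
\end{proof}

We use Bass--Serre theory as in \cite{serre}; actions on trees have no
inversions. Suppose a free group $K$ of finite rank splits over a finite graph
$X$ with abelian edge groups. The edge groups $K_e$ are cyclic and the vertex
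groups $K_w$ are free, so abelianizing the standard presentation gives
\begin{equation}\label{count}
\rk K\ \ge\ \beta_1(X)+\sum_w \rk K_w-\sum_e \rk K_e .
\end{equation}

\begin{lemma}\label{vertex rank}
If a free group $K$ of finite rank acts on a tree with abelian edge stabilizers,
then $\rk K_v\le \rk K$ for every vertex $v$.
\end{lemma}

\begin{proof}
Restrict to an invariant subtree that contains $v$ and has finite quotient $X$,
and choose a spanning tree of $X$ rooted at the image of $v$. An edge $e$
outside the spanning tree contributes $1-\rk K_e\ge0$ to the right side of
\eqref{count}. An edge $e$ inside it, together with its endpoint $w$ farther
from the root, contributes $\rk K_w-\rk K_e\ge 0$. The only term left is
$\rk K_v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{combination}]
Let $T$ be the Bass--Serre tree, and let $H$ be the union of a chain
$H_1\le H_2\le\cdots$ of free subgroups of $G$ of rank $r$.

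First, every locally cyclic subgroup $Q\ne1$ of $H$ is cyclic. Write $Q$ as the
union of a chain $\langle q_1\rangle\le\langle q_2\rangle\le\cdots$ of infinite
cyclic groups. If $q_1$ is hyperbolic on $T$, then its translation length bounds
the indices $[\langle q_i\rangle:\langle q_1\rangle]$. If $q_1$ is elliptic,
then its fixed subtree is $Q$-invariant, and bounded by acylindricity. So $Q$
fixes a vertex, and the chain stabilizes by hypothesis.

Now consider the splitting of $H$ over the possibly infinite graph $X=T/H$. For
a connected subgraph $Y$, let $H_Y\le H$ be the fundamental group of the part of
the splitting over $Y$. It is a vertex stabilizer in the tree obtained by
collapsing each component of the preimage of $Y$, so $\rk(H_i\cap H_Y)\le r$ for
all $i$ by Lemma~\ref{vertex rank}. When $Y$ is a vertex, the hypothesis shows
that $H_Y$ is finitely generated. Hence for every finite $Y$ the group $H_Y$ is
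finitely generated, lies in some $H_i$, and is free of rank at most $r$.

The free group $\pi_1(X)$ is a quotient of $H$, so it has finite rank. Among the
finite connected subgraphs $Y$ with $\pi_1(Y)=\pi_1(X)$, choose one that
maximizes $\rk H_Y$. Then $X$ consists of $Y$ and disjoint trees $Z_j$, each
joined to $Y$ by one edge $e_j$. If $Z$ is a finite subtree of $Z_j$ containing
the endpoint of $e_j$, maximality and \eqref{count} give
\[
\rk H_Y\ \ge\ \rk\bigl(H_Y*_{H_{e_j}}H_Z\bigr)\ \ge\ \rk H_Y+\rk H_Z-1 .
\]
So $H_Z$ is cyclic. Thus $H_{Z_j}$ is locally cyclic, and hence cyclic. Killing
$H_Y$ maps $H$ onto the free product of the groups $H_{Z_j}/H_{e_j}$, and by
Lemma~\ref{factors} at most $r$ of these are nontrivial. Therefore $H$ is
generated by $H_Y$ and at most $r$ further elements.
\end{proof}

\section{Hyperbolic isometries and short generators}\label{sec:isometries}

Let $M=\bbH^3/G$ be a closed orientable hyperbolic 3-manifold. For $1\ne K\le
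G$, write $\Hull(K)\subseteq\bbH^3$ for the convex hull of the limit set of $K$,
and $\CC(K)=\Hull(K)/K$ for the convex core. The hull contains the axis of every
nontrivial element of $K$. The following standard fact is all that we need from
the theory of Kleinian groups.

\begin{fact}\label{core}
Suppose $K\le G$ is free of finite rank $r$ and $\Hull(K)$ lies in no plane.
Then $\CC(K)$ is a compact handlebody of genus $r$. Its boundary, with the path
metric, is a hyperbolic surface, and so has area $4\pi(r-1)$.
\end{fact}

Indeed, by the tameness theorem~\cite{agol,CG} and the covering
theorem~\cite{canary}, a finitely generated subgroup of $G$ either has compact
convex core or is a virtual fiber group. The latter are closed surface groups,
so they are not free. A compact orientable irreducible 3-manifold with
nontrivial free fundamental group is a handlebody~\cite[Theorem 5.2]{hempel}.
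The statement about the path metric is due to
Thurston~\cite[Theorem II.1.12.1]{EM}.

The next lemma is classical; compare \cite[Theorem I.8.10]{BH}.

\begin{lemma}\label{generators}
Let $K\le G$, and let $Y\subseteq\bbH^3$ be a connected $K$-invariant set whose
image in $\bbH^3/K$ has diameter less than $D$. Then for every $y\in Y$, the
elements of $K$ that move $y$ less than $2D$ generate $K$.
\end{lemma}

\begin{proof}
Let $K'$ be the subgroup they generate, and let $B$ be the open ball of radius
$D$ about $y$. The open sets $K'B$ and $(K\setminus K')B$ are disjoint and cover
$Y$. The first contains $y$, so the second misses $Y$. Since $Ky\subseteq Y$,
this forces $K'=K$.
\end{proof}

\section{Surface groups}

In dimension two, passing to the union of the chain settles the question at
once.

\begin{lemma}\label{surface}
Let $H$ be the fundamental group of a connected manifold of dimension at most
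two. If $H$ has finite general rank $r$, then $H$ is finitely generated.
\end{lemma}

\begin{proof}
This is clear if the manifold is compact. Otherwise $H$ is
free~\cite[\S4.2.2]{stillwell}. It cannot map onto $\bbZ^{r+1}$, so its rank is
at most $r$.
\end{proof}

\section{Graph manifolds}

\begin{corollary}\label{seifert}
If $M$ is a compact Seifert-fibered 3-manifold, then $\pi_1(M)$ satisfies ACCF.
\end{corollary}

\begin{proof}
The group $\pi_1(M)$ has a cyclic normal subgroup whose quotient is virtually
the fundamental group of a surface~\cite[\S\S2--3]{scott}. Let $H$ be the union
of a chain of constant rank, and let $\bar H$ be its image in this quotient.
Some finite index subgroup of $\bar H$ is the fundamental group of a covering
surface. It has finite general rank, so it is finitely generated by
Lemma~\ref{surface}. Hence $\bar H$ and $H$ are finitely generated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{graph}]
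We may assume that $M$ is orientable, by passing to a double cover, and not
Seifert-fibered, by Corollary~\ref{seifert}. If $M$ has boundary, then it is a
retract of its double, which is a closed graph manifold. So we may also assume
that $M$ is closed. By \cite[Lemma 2.4]{WZ}, a closed orientable irreducible
3-manifold is finitely covered by a torus bundle or has an acylindrical JSJ
splitting. In the first case $\pi_1(M)$ is virtually polycyclic, so all of its
subgroups are finitely generated. In the second case the edge groups are
$\bbZ^2$, and Theorem~\ref{combination} and Corollary~\ref{seifert} apply.
\end{proof}

\section{Hyperbolic 3-manifold groups}\label{sec:hyperbolic}

\begin{proof}[Proof of Theorem~\ref{hyperbolic}]
After passing to a double cover, $M=\bbH^3/G$ is orientable. Let $H\ne 1$ be the
union of a chain of free subgroups of $G$ of constant rank. We must show that
$H$ is finitely generated. Every finitely generated subgroup of $H$ is free, and
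$H$ has finite general rank $r$. By the minimality of $r$, there is a finite set
$A\subseteq H\setminus\{1\}$ that lies in no subgroup of $H$ of rank less than
$r$.

Let $P$ be the smallest totally geodesic subspace of $\bbH^3$ containing the
axes of all nontrivial elements of $H$. It is $H$-invariant. If $\dim P\le2$,
then $H=\pi_1(P/H)$ is finitely generated by Lemma~\ref{surface}. So we may
enlarge $A$, keeping it finite, until no plane contains the axes of all its
elements. Fix a point $o$ on one of these axes, put $L=\max_{a\in A}d(o,ao)$,
and fix $\epsilon>0$ smaller than the injectivity radius of $M$. The subgroups
in
\[
\calK=\{K\le H \mid A\subseteq K,\ \rk K=r\}
\]
cover $H$, so it suffices to prove that $\calK$ is finite.

Let $K\in\calK$. Put $N=\bbH^3/K$, $C=\CC(K)$ and $S=\partial C$; then
Fact~\ref{core} applies to $C$ and $S$. Since $o\in\Hull(K)$, the segments
$[o,ao]$ project to loops in $C$ of length at most $L$. They are based at the
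image $\bar o$ of $o$ and represent the elements of $A$. Call $x\in S$
\emph{thin} if the injectivity radius of the surface $S$ at $x$ is less than
$\epsilon$.

\begin{claim}\label{thin}
Every thin point $x$ satisfies $d_N(x,\bar o)<L+\epsilon$.
\end{claim}

The shortest essential loop $\gamma$ in $S$ based at $x$ is simple and has
length less than $2\epsilon$. So it lies in the interior of the closed ball
$B\subseteq N$ of radius $\epsilon$ about $x$. By the choice of $\epsilon$, this
ball lifts homeomorphically to $\bbH^3$, and $B\cap C$ lifts to a compact convex
set with nonempty interior. Thus $B\cap C$ is a 3-ball with $\gamma$ on its
boundary, and $\gamma$ bounds a disk $\Delta\subseteq B$ that is properly
embedded in $C$.

As $\gamma$ is essential in $S$, cutting $C$ along $\Delta$ leaves one or two
handlebodies, each of genus less than $r$. If $\Delta$ missed the loops
representing $A$, they would all lie in one of these handlebodies, and $A$ would
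lie in a subgroup of $K$ of rank less than $r$. So $\Delta$ meets one of the
loops. Hence $d_N(x,\bar o)\le L/2+\epsilon$, which proves the claim.

\begin{claim}\label{diameter}
The diameter of $S$ in $N$ is less than $D=16r/\epsilon+2L+2\epsilon$.
\end{claim}

Take a maximal set of points of $S$ that are not thin and are pairwise at least
$2\epsilon$ apart in $S$. The open $\epsilon$-disks about them are embedded and
disjoint, and each has area at least $\pi\epsilon^2$. So there are fewer than
$4r/\epsilon^2$ such points. The inclusion $S\to N$ does not increase distances.
Therefore $S$ is covered by the open $2\epsilon$-balls of $N$ about these points
together with, by Claim~\ref{thin}, one open ball of radius $L+\epsilon$. Since
$S$ is connected, its diameter is at most the sum of the diameters of these
balls, which proves the claim.

\medskip
Because $C$ is a handlebody, $\pi_1(S)\to K$ is onto, so the preimage of $S$ in
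$\bbH^3$ is connected. By Claim~\ref{diameter} and Lemma~\ref{generators}, $K$
is generated by elements that move some point $y$ less than $2D$. Choose $g\in
G$ with $d(gy,o)\le\diam M$. Then $gKg^{-1}$ is generated by elements that move
$o$ less than $2D+2\diam M$. There are only finitely many such elements in $G$,
and $D$ does not depend on $K$. So $\calK$ meets only finitely many conjugacy
classes of subgroups of $G$.

Conjugate subgroups have isometric convex cores, and these cores are compact.
Hence there is a constant $D'$ with $\diam\CC(K)<D'$ for all $K\in\calK$. Apply
Lemma~\ref{generators} again, now with $Y=\Hull(K)$ and $y=o$. It shows that
every $K\in\calK$ is generated by a subset of the finite set
$\{g\in G\mid d(o,go)<2D'\}$. Therefore $\calK$ is finite.
\end{proof}

\end{document}
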